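\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Splitting on Segre--Veronese varieties\\ by restriction to a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schreyer's splitting criterion for torsion free
sheaves on Segre--Veronese varieties, by lifting a direct summand from a
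single line.
\end{abstract}

\section*{Introduction}

A sheaf on an $m$-dimensional projective variety has \emph{no intermediate
cohomology} if its groups $H^i$ vanish for $0<i<m$. By a theorem of Horrocks
\cite{Ho}, the direct sums of line bundles are the only vector bundles on
projective space all of whose twists have this property. Schreyer \cite{Sch}
found the counterpart for a product
$$\PP=\PP^{n_1}\times\cdots\times\PP^{n_t},\qquad n_j\ge 1,$$
over an arbitrary field, embedded by a very ample line bundle
$\sO(H)=\sO(d_1,\ldots,d_t)$. His result is the equivalence of (i) and (ii)
below. This note gives an elementary proof, which passes through the explicit
condition (iii).

\begin{theorem}\label{main}
Suppose that $t\ge2$. For a torsion free coherent sheaf $\sF$ on $\PP$ the
following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\sF$ is a direct sum of line bundles of the form $\sO(kH)$,
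$k\in\ZZ$.
\item[\rm(ii)] $\sF(a)$ has no intermediate cohomology for every $a\in\ZZ^t$
such that none of the line bundles $\sO(a)\otimes\sO(kH)$, $k\in\ZZ$, has
intermediate cohomology.
\item[\rm(iii)] $\sF(b)\otimes\sO(kH)$ has no intermediate cohomology for
every $k\in\ZZ$ and every $b$ in the box
$$B=\{\,b\in\ZZ^t \mid -n_j\le b_j<d_j \text{ for } j=1,\ldots,t\,\}.$$
\end{enumerate}
\end{theorem}

The idea of the proof is this: \emph{restrict $\sF$ to a line in a factor with
the smallest $d_j$, choose any line bundle summand there, and extend its
inclusion and its projection to $\PP$.} Both maps extend by the Koszul complex
of the line. Their composition is a constant, and it equals $1$ on the line.

Schreyer's proof, the only earlier one we know for general $H$, uses the Tate
resolutions, corner complexes and Beilinson functor of \cite{EES}, and has to
locate an extremal twist with nonzero top cohomology. For vector bundles and
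$\sO(H)=\sO(1,\ldots,1)$ the theorem follows from an earlier criterion of
Ballico and Malaspina \cite[Theorem 3.9]{BM}, which rests on their theory of
multigraded regularity. The proof below needs none of these tools and involves
no extremal twist.

Extending a splitting from a linear subspace is the idea of the textbook proof
of Horrocks' theorem \cite[I, Theorem 2.3.1]{OSS}; see also \cite[\S3]{Hal}.
Summands are obtained in \cite{BM} as well by pairing sections of a bundle and
of its dual that come from Koszul complexes. What we add is the choice of the
line, and of the extension of a line bundle from the line to $\PP$, for which
(iii) removes the obstructions to extending both maps.

\begin{example}
Take $\PP^2\times\PP^3$ and $\sO(H)=\sO(4,2)$, as in \cite{Sch}. Then
$$B=\{-2\le b_1\le 3,\ -3\le b_2\le 1\},$$
and we use a line in the second factor. After twisting by a multiple of $H$, a
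given summand on the line has degree $0$ or $-1$. It extends to a summand
$\sO$ or $\sO(-1,-1)$, respectively. The twist $(1,-3)\in B$ excludes the
second case, because $H^3(\sO(0,-4))\ne0$.
\end{example}

\section{Preliminaries and Notation}

Let $K$ be the ground field and $m=n_1+\cdots+n_t$. We put
$$n=(n_1,\ldots,n_t),\qquad d=(d_1,\ldots,d_t),\qquad \one=(1,\ldots,1)$$
and compare elements of $\ZZ^t$ componentwise. Thus $\sO(kH)=\sO(kd)$, the box
$B$ is given by $-n\le b\le d-\one$, and the canonical sheaf is
$\omega=\sO(-n-\one)$. We number the factors so that
$$d_1=\min_j d_j\ \ge 1,$$
and we fix a coordinate line
$$L=\PP^1\times\{p_2\}\times\cdots\times\{p_t\}\subset\PP .$$
Then $\sO(a)|_L=\sO_L(a_1)$.

We use two classical theorems, both valid over any field. The first is Serre
duality, $\Ext^q(\sF,\omega)\cong H^{m-q}(\sF)^*$ for coherent $\sF$. The
second is Grothendieck's theorem that every vector bundle on $\PP^1$ is a
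direct sum of line bundles \cite{Gr,HM}. The three lemmas of this section are
standard, and we include their proofs.

\begin{lemma}\label{box}
If $b\in B$ and $k\in\ZZ$, then $\sO(b+kd)$ has no intermediate cohomology.
\end{lemma}

\begin{proof}
For $k\ge0$ we have $b+kd\ge-n$, so on each factor only $H^0$ can be nonzero.
For $k<0$ we have $b+kd\le-\one$, so on each factor only the top cohomology
can be nonzero. Apply the K\"unneth formula.
\end{proof}

\begin{lemma}\label{free}
Let $\sF$ be a torsion free coherent sheaf such that $\sF(-kH)$ has no
intermediate cohomology for $k\gg0$. Then $\sF$ is a vector bundle.
\end{lemma}

\begin{proof}
Being torsion free, $\sF$ embeds into a finite sum of line bundles, so also
$H^0(\sF(-kH))=0$ for $k\gg0$. For $1\le q\le m$ and $k\gg0$ we therefore get
$$H^0\bigl(\sExt^q(\sF,\omega)(kH)\bigr)\cong\Ext^q(\sF(-kH),\omega)
\cong H^{m-q}(\sF(-kH))^*=0,$$
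where the first isomorphism is \cite[III, 6.7 and 6.9]{Har}. As $H$ is ample,
$\sExt^q(\sF,\omega)=0$ for $1\le q\le m$. Since $\PP$ is smooth of dimension
$m$, this means that $\sF$ is locally free.
\end{proof}

\begin{lemma}\label{lift}
Let $\sE$ be a vector bundle such that $\sE(-c)$ has no intermediate
cohomology for $0\le c\le n$. Then $H^0(\sE)\to H^0(\sE|_L)$ is surjective.
\end{lemma}

\begin{proof}
The line $L$ is the complete intersection of $m-1$ coordinate hyperplanes,
namely $n_1-1$ from the first factor and $n_j$ from the $j$-th factor for each
$j\ge2$. Tensoring their Koszul complex with $\sE$ gives an exact sequence
$$0\to\sK_{m-1}\to\cdots\to\sK_1\to\sK_0=\sE\to\sE|_L\to0$$
in which each $\sK_i$ is a direct sum of bundles $\sE(-c)$ with $0\le c\le n$.
Let $\sZ_i$ be the image of $\sK_i\to\sK_{i-1}$, and put $\sZ_m=0$. For
$0<i<m$ we have $H^i(\sK_i)=0$, so the sequences
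$0\to\sZ_{i+1}\to\sK_i\to\sZ_i\to0$ give injections
$$H^1(\sZ_1)\hookrightarrow H^2(\sZ_2)\hookrightarrow\cdots
\hookrightarrow H^m(\sZ_m)=0.$$
The claim follows because $\sZ_1$ is the kernel of $\sE\to\sE|_L$.
\end{proof}

\section{Proof of the main result}

\begin{proposition}\label{trivial}
Let $\sE$ be a vector bundle such that $\sE(-c)$ and $\sE(-\one-c)$ have no
intermediate cohomology for $0\le c\le n$. If $\sO_L$ is a direct summand of
$\sE|_L$, then $\sO$ is a direct summand of $\sE$.
\end{proposition}

\begin{proof}
For $0<i<m$ and $0\le c\le n$, Serre duality gives
$$H^i(\sE^\vee(-c))\cong H^{m-i}\bigl(\sE(-\one-(n-c))\bigr)^*=0.$$
So Lemma \ref{lift} applies to both $\sE$ and $\sE^\vee$. Hence the inclusion
$\sO_L\to\sE|_L$ and the projection $\sE|_L\to\sO_L$ extend to maps
$\sO\to\sE$ and $\sE\to\sO$. Their composition lies in $H^0(\sO)=K$ and
restricts to $1$ on $L$, so it is the identity.
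\end{proof}

\begin{proposition}\label{summand}
Suppose that $t\ge2$. A nonzero vector bundle $\sF$ satisfying condition
{\rm(iii)} has a direct summand of the form $\sO(kH)$.
\end{proposition}

\begin{proof}
By Grothendieck's theorem, $\sF|_L$ has a line bundle as a direct summand.
Twisting $\sF$ by $\sO(\pm H)$ changes the degree of this summand by
$\pm d_1$, and affects neither the hypothesis nor the conclusion. So we may
assume that the summand is $\sO_L(-r)$ with $0\le r<d_1$. Since $d_1$ is
minimal, $r<d_j$ for all $j$. Hence for $0\le c\le n$ we have
$$r\one-c\in B\qquad\text{and}\qquad
(r-1)\one-c\in
\begin{cases}
B&\text{if } r>0,\\
B-d&\text{if } r=0.
\end{cases}$$
By (iii), Proposition \ref{trivial} applies to $\sE=\sF(r\one)$. Thus
$\sO(-r\one)$ is a direct summand of $\sF$.

Suppose that $r>0$. Then $b=(r-n_1-1,r,\ldots,r)$ lies in $B$, and $\sF(b)$
has the direct summand $\sO(-n_1-1,0,\ldots,0)$, whose $H^{n_1}$ is nonzero.
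As $t\ge2$ we have $0<n_1<m$, so this contradicts (iii). Therefore $r=0$, and
$\sO$ is a direct summand of $\sF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (i) implies (ii) because cohomology commutes with direct sums, and
(ii) implies (iii) by Lemma \ref{box}. Assume (iii). Since $0\in B$, Lemma
\ref{free} shows that $\sF$ is a vector bundle. If $\sF\ne0$, then
$\sF\cong\sO(kH)\oplus\sF'$ by Proposition \ref{summand}. The summand $\sF'$
inherits (iii), and (i) follows by induction on the rank.
\end{proof}

\begin{remark}
For $t\ge3$, condition (iii) tests strictly fewer twists than (ii). Take
$a=(-n_1-1,-1,0,\ldots,0)$. Then $\sO(a)$ has no cohomology at all, while
$a+kd\ge-n$ for $k>0$ and $a+kd\le-\one$ for $k<0$. So $a$ occurs in (ii). But
neither $a\ge-n$ nor $a\le-\one$ holds, so $a\notin B+\ZZ d$.
\end{remark}

\end{document}
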